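\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Id}{\operatorname{Id}}

\title[Flows and normal forms of manifolds of circular type]
{Monge-Amp\`ere flows\\ and normal forms of manifolds of circular type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A {\it bounded manifold of circular type\/} carries a bounded exhaustion, strictly plurisubharmonic away from one point, whose logarithm solves the homogeneous Monge-Amp\`ere equation and has a logarithmic pole at that point. Patrizio and Spiro proved that each such manifold is biholomorphic to a {\it normal form\/}, that is, to the unit ball with a complex structure of a special kind. A short, self-contained proof of their theorem is given, including the isotopy to the standard structure, the uniqueness criterion and the regularity at the boundary. The circular representation is derived from Stokes' theorem and Cauchy's formula, and the indicatrix is identified with the ball by a single flow.
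\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the main theorem of Patrizio and Spiro in \cite{PS} (Theorem 4.4 there, in the numbering of the 2007 preprint; Theorem \ref{main} below): {\it every bounded manifold of circular type admits a normalizing map onto the unit ball; such a map is determined by its first order behavior along the Monge-Amp\`ere leaves at the center; for a domain of circular type, it can be taken smooth up to the boundary.\/}

Normal forms of this kind originate in the work of Lempert \cite{Le,Le1} and of Bland and Duchamp \cite{BD,Bl} on convex domains and on small deformations of the ball. The proof in \cite{PS}, which is also the one followed in \cite{PS1,PS2}, has two stages. The first identifies the manifold with its indicatrix. It imports from \cite{Pa} the smooth parameterization of the leaves by discs and the strong pseudoconvexity of the indicatrix, and then extends two distributions across the exceptional divisor and compares them. The second identifies the indicatrix with the ball. It applies Moser's theorem to the curvatures of two connections over $\bC P^{n-1}$, lifts the result horizontally, rescales it and corrects it by a gauge transformation, using $H^1(\bC P^{n-1})=0$. A version with parameters of this construction is then needed for the isotopy.

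We work instead with one object, the $1$-form $d^c\tau$ of the exhaustion $\tau$, and we do not assume the results of \cite{Pa} or \cite{PS}. The proof has three steps.
\begin{itemize}
\item[1)] By Stokes' theorem, the leaves that start from the strongly pseudoconvex directions of the indicatrix carry all the volume. They are therefore dense, and this forces {\it every\/} leaf to be a punctured disc (Lemma \ref{period}).
\item[2)] The derivative of these discs at the center is the inverse of the circular representation. It is smooth by Cauchy's formula and it preserves $d^c\tau$, so that the strong pseudoconvexity of the indicatrix comes with it (Proposition \ref{circular}).
\item[3)] One homogeneous flow on $\bC^n\setminus\{0\}$ carries the ball onto the indicatrix. It needs no lifting or correction, and its intermediate times provide the isotopy (Lemma \ref{moser}).
\end{itemize}
Apart from calculus on manifolds and elementary function theory, we use only one textbook fact on pluripolar sets, to see that $\tau$ has a single zero.

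Most of the individual tools are classical. The foliation is that of Bedford and Kalka \cite{BK}. The study of its leaves through a complex gradient flow near the center goes back to Stoll, Burns, Wong and Patrizio \cite{St,Bu,Wo,Pa}. Real blow ups with a contact boundary were used for Monge-Amp\`ere foliations by Duchamp and Kalka \cite{DK}. The limit in step 2 imitates Koenigs' linearization of a contraction. Step 3 is the method of Gray and Moser \cite{Gr,Mo} in homogeneous form, and the symplectic view of maps from the ball appears in Semmes \cite{Se}. What we contribute is the volume argument of step 1, which we have not seen used for this purpose, and the short route that it opens. Our description of \cite{Pa} relies on the account in \cite{PS}.

In \S 2 we introduce the flow and the indicatrix. Steps 1 and 2 occupy \S 3. In \S 4 we define normal forms, carry out step 3 and prove the theorem.

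\section{Preliminaries}

\subsection{Notation}
Complex manifolds are connected, and complex structures are smooth and integrable. We write $d^cf=d^c_Jf=-df\circ J$. On $\bC^n$, the symbol $d^c$ without subscript refers to the standard structure $J_o$. The unit ball and the unit disc are $B^n$ and $\Delta$, and $\tau_o(z)=|z|^2$. For $D\subset\bC^n$ we put $D_*=D\setminus\{0\}$. We set $\delta_\zeta(z)=\zeta z$ and denote by $Z_o$ and $T_o=J_oZ_o$ the generators of the flows $\delta_{e^a}$ and $\delta_{e^{ib}}$.

A {\it Minkowski function\/} is a smooth function $\mu:\bC^n_*\to(0,\infty)$ with $\mu(\zeta z)=|\zeta|\mu(z)$, extended by $\mu(0)=0$. The form $\theta_\mu=d^c\log\mu$ is invariant under all $\delta_\zeta$, $\zeta\ne0$. By homogeneity and Cartan's formula,
\begin{equation}\label{model}
\theta_\mu(Z_o)=0,\qquad \theta_\mu(T_o)=1,\qquad
\imath_{Z_o}d\theta_\mu=\imath_{T_o}d\theta_\mu=0 .
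\end{equation}

A tilde denotes the blow up at the origin or at the center. Functions are lifted to blow ups without change of name. The map
\begin{equation}\label{sub}
\bC\times\bC^n_*\longrightarrow\wt\bC^n,\qquad (\zeta,w)\longmapsto([w],\zeta w),
\end{equation}
is a surjective submersion, so smoothness on $\wt\bC^n$ can be tested in the variables $(\zeta,w)$. If $D=\{\mu<1\}$, it sends $\Delta\times D_*$ onto $\wt D$. The fibers of $\wt D\to\bC P^{n-1}$ are the {\it radial discs\/}.

\subsection{Manifolds of circular type and their flows}

\begin{definition}\label{type}
A {\it bounded manifold of circular type\/} $(M,J,\tau)$ is a non-compact complex $n$-manifold with a continuous proper function $\tau:M\to[0,1)$ such that:
\begin{itemize}
\item[a)] $\tau$ is smooth on $M_*=\{\tau>0\}$;
\item[b)] $dd^c\tau>0$ and $dd^c\log\tau\ge0$ on $M_*$;
\item[c)] $(dd^c\log\tau)^n=0$ on $M_*$;
\item[d)] for some point $x_o$, the {\it center\/}, $\tau$ is smooth on the blow up $\wt M$ at $x_o$, and $C_1|z|^2\le\tau\le C_2|z|^2$ on a holomorphic coordinate ball centered at $x_o$, with $C_1,C_2>0$.
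\end{itemize}
It is a {\it domain of circular type\/} if, in addition, $M$ is a relatively compact, smoothly bounded domain in a complex manifold, and $\tau$ is smooth up to $\partial M$ and satisfies b) there.
\end{definition}

As in \cite{PS}, we have multiplied $\tau$ by a constant so that its supremum is $1$. We fix the coordinates $z$ of d) and put
$$\rho=\sqrt\tau,\qquad u=\log\rho,\qquad\theta=d^cu,$$
so that
\begin{equation}\label{ddc}
d^c\tau=2\tau\theta,\qquad dd^c\tau=2\tau\,(2\,du\wedge\theta+d\theta).
\end{equation}
By b), $d\theta$ is positive definite on the complex subspaces $\cH=\ker du\cap\ker\theta$. By c), the complex subspaces $\cZ=\ker d\theta$ are non-zero. Hence $du\neq0$, $\cZ$ is a smooth field of complex lines, and $TM_*=\cZ\oplus\cH$. The leaves of $\cZ$ form the {\it Monge-Amp\`ere foliation\/}. It also follows that
\begin{equation}\label{vol}
\alpha=\theta\wedge(d\theta)^{n-1}\ \text{ is closed},\qquad
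\Omega=d\rho\wedge\alpha\ \text{ is a volume form on } M_* .
\end{equation}
Let $Z$ and $T=JZ$ be the sections of $\cZ$ determined by
\begin{equation}\label{ZT}
du(Z)=\theta(T)=1,\qquad \theta(Z)=du(T)=0 .
\end{equation}
They depend only on the pair $(du,\theta)$. For $(B^n,J_o,\tau_o)$ they are $Z_o$ and $T_o$, by \eqref{model}.

By Cartan's formula, the flows of $Z$ and $T$ preserve $du$ and $\theta$. They therefore preserve $Z$ and $T$, and so they commute. Since $u:M_*\to(-\infty,0)$ is proper, the injective maps
$$F_s=\exp(aZ+bT):M_*\longrightarrow M_*,\qquad s=a+ib,\quad a\le0,$$
are defined on all of $M_*$. They satisfy
\begin{equation}\label{flow}
F_s\circ F_{s'}=F_{s+s'},\qquad u\circ F_s=u+a,\qquad F_s^*\theta=\theta,
\end{equation}
and $F_s(M_*)=\{0<\rho<e^a\}$. As $T=JZ$, each curve $s\mapsto F_s(p)$ is holomorphic.

\begin{lem}\label{center}
The sets $\{\rho<c\}$ form a basis of neighborhoods of $x_o$. In particular, $M_*=M\setminus\{x_o\}$.
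\end{lem}

\begin{proof}
The set $\{\tau=0\}$ is the $-\infty$ locus of the plurisubharmonic function $u$. A closed pluripolar subset of a connected manifold has dense and connected complement (see e.g.\ \cite[\S 2.9]{Kl}). Thus $F_{\log c}(M_*)$ is connected and dense in $\{\rho<c\}$, which is then connected. Given a small coordinate ball around $x_o$, this set misses its boundary when $c$ is small, and so lies inside the ball.
\end{proof}

\subsection{The indicatrix}
Write $z=rw$ with $r>0$ and $|w|=1$. Let $\wh M$ be the manifold with boundary obtained by adding to $M_*$ the sphere $\Sigma=\{r=0\}\simeq S^{2n-1}$.

\begin{lem}\label{polar}
There is a Minkowski function $\kappa$ such that
\begin{equation}\label{expansion}
u(rw)=\log\kappa(rw)+f(r,w),
\end{equation}
where $f$ is smooth up to $\Sigma$ and $f|_\Sigma=0$. Moreover, $\rho$ and $\theta$ extend smoothly to $\wh M$, with $d\rho\ne0$ and $\theta|_{T\Sigma}=\theta_\kappa|_{TS^{2n-1}}$.
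\end{lem}

\begin{proof}
By d) and \eqref{sub}, $\tau(rw)$ is smooth up to $r=0$ and comparable to $r^2$. Taylor's formula gives $\rho=re^{g(r,w)}$ with $g$ smooth, which proves the claims on $\rho$. The restriction of $u$ to a complex line through $0$ is subharmonic, that is,
$$\big((r\partial_r)^2+\partial_b^2\big)\,g(r,e^{ib}w)\ge0 .$$
Letting $r\to0$, we see that the periodic function $b\mapsto g(0,e^{ib}w)$ is convex, hence constant. So $\kappa(rw)=re^{g(0,w)}$ is a Minkowski function and \eqref{expansion} holds.

Now $\theta=\theta_\kappa+d^cf$, and $\theta_\kappa$ is pulled back from the sphere, by \eqref{model}. If $X$ is a field of complex tangent vectors of $S^{2n-1}$, extended independently of $r$, then so is $J_oX$, and
$$d^cf(\partial_r)=-\frac{T_of}{r},\qquad d^cf(T_o)=r\,\partial_rf,\qquad d^cf(X)=-(J_oX)f .$$
Since $f|_\Sigma=0$, these functions are smooth up to $\Sigma$, and the last two vanish there.
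\end{proof}

The circular domain $I=\{\kappa<1\}\subset\bC^n$ is the {\it indicatrix\/}. By \eqref{expansion},
\begin{equation}\label{limit}
u_t(z):=u(tz)-\log t\ \longrightarrow\ \log\kappa(z)\qquad\text{in }C^\infty_{\rm loc}(\bC^n_*)\text{ as }t\to0^+ .
\end{equation}
Hence $dd^c\kappa^2\ge0$. At this stage we do not know that the inequality is strict.

\section{The circular representation}

The key point is that the orbits of $T$ close up.

\begin{lem}\label{period}
$F_{2\pi i}=\Id$ on $M_*$.
\end{lem}

\begin{proof}
By Lemma \ref{polar}, the forms $\alpha$ and $\Omega$ of \eqref{vol} are smooth on $\wh M$. Let $U\subset\Sigma$ be the open set on which $\Omega\ne0$ or, equivalently, $\alpha|_{T\Sigma}\ne0$. It is invariant under the rotations $w\mapsto e^{ib}w$, because $\theta_\kappa$ is. On $M_*$, the vector fields $Y=Z/\rho$ and $T$ satisfy
$$\imath_Y\Omega=\alpha,\qquad \imath_T\Omega=-d\rho\wedge(d\theta)^{n-1}.$$
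These equations extend $Y$ and $T$ smoothly to $M_*\cup U$, where the identities
\begin{align*}
d\rho(Y)&=1,& \cL_Y\theta&=0,& [Y,T]&=0,\\
d\rho(T)&=0,& \theta(T)&=1,& \imath_Td\theta&=0
\end{align*}
persist by continuity. The second line says that $T|_U$ is the Reeb field of the contact form $\theta|_{TU}$. By \eqref{model}, this field is $T_o$, whose flow has period $2\pi$.

Fix $c\in(0,1)$ and let $S=\{\rho=c\}$. Since $d\rho(Y)=1$ and $\rho$ is proper, the trajectory of $Y$ from a point of $U$ enters $M_*$ at once and reaches $S$ at time $c$. This defines a diffeomorphism $E$ of $U$ onto an open subset of $S$. By the first line above, $E$ preserves $\theta$ and $T$. Therefore $F_{2\pi i}=\Id$ on $E(U)$.

Orient $\wh M$ by $\Omega|_{M_*}$ and coorient the level sets of $\rho$ by $d\rho$. Since $\alpha$ is closed, Stokes' theorem on the compact manifold $\{\rho\le c\}\subset\wh M$ gives
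$$\int_S\alpha=\int_\Sigma\alpha=\int_U\alpha=\int_{E(U)}\alpha .$$
As $\alpha$ is a positive volume form on $S$, the set $E(U)$ is dense in $S$. By continuity, $F_{2\pi i}=\Id$ on all of $S$.
\end{proof}

We may thus define $m_\zeta=F_{\log\zeta}$ for $0<|\zeta|\le1$. The circular representation conjugates the dilations $\delta_\zeta$ to these maps.

\begin{prop}\label{circular}
We have $dd^c\kappa^2>0$ on $\bC^n_*$. Moreover, there is a diffeomorphism $\Psi:\wt I\to\wt M$ such that:
\begin{itemize}
\item[i)] $\tau\circ\Psi=\kappa^2$, and $\Psi^*d^c\tau=d^c\kappa^2$ on $I_*$;
\item[ii)] the complex structures $J_t=(\Psi\circ\delta_t)^*J$, $0<t\le1$, together with $J_0=J_o$, form a smooth family on $\wt I$, and $d^c_{J_t}\kappa^2=d^c\kappa^2$ on $I_*$ for all $t\in[0,1]$.
\end{itemize}
\end{prop}

\begin{proof}
{\it The derivative at the center.\/} By Lemma \ref{center}, we can choose $\varepsilon\in(0,1)$ so that $\{\rho<\varepsilon\}$ lies in the coordinate ball. Put
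$$G(\zeta,p)=\frac{z(m_\zeta(p))}{\zeta},\qquad 0<|\zeta|<\varepsilon,\quad p\in M_* .$$
This map is holomorphic in $\zeta$, and $C_1|G|^2\le\tau(p)\le C_2|G|^2$ by d) and \eqref{flow}. So it extends holomorphically to $\zeta=0$, with values in $\bC^n_*$. Cauchy's formula on the circle $|\zeta|=\varepsilon/2$ shows that the extension is smooth jointly in $(\zeta,p)$. Define
$$L=G(0,\cdot):M_*\longrightarrow\bC^n_* .$$
From $G(\eta,m_\zeta(p))=\zeta\,G(\eta\zeta,p)$ we get $L\circ m_\zeta=\delta_\zeta\circ L$.

For real $t\in(0,\varepsilon)$, the map $G_t=G(t,\cdot)$ is injective. By \eqref{flow}, it satisfies $G_t^*u_t=u$ and $G_t^*d^cu_t=\theta$. Letting $t\to0$ and using \eqref{limit} and \eqref{ddc}, we obtain
\begin{equation}\label{L}
\kappa^2\circ L=\tau,\qquad L^*d^c\kappa^2=d^c\tau,\qquad L^*dd^c\kappa^2=dd^c\tau .
\end{equation}
By the last identity, $L$ is a local diffeomorphism. By the first, it is a proper map into the connected set $I_*$, and so it is onto $I_*$. It is also injective. Indeed, if $L(p)=L(p')=y$ with $p\neq p'$, the implicit function theorem would give solutions of $G_t(x)=y$ near both $p$ and $p'$ for small $t>0$.

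Thus $\Psi=L^{-1}:I_*\to M_*$ is a diffeomorphism satisfying i). By \eqref{L}, the semipositive form $dd^c\kappa^2$ is non-degenerate on $I_*$. By homogeneity, it is positive on $\bC^n_*$.

\smallskip
{\it Extension to the divisor.\/} We have $\Psi(\zeta w)=m_\zeta(\Psi(w))$. Hence, for $w\in I_*$, $0<|\zeta|<1$ and $0<t\le1$ with $t|\zeta|<\varepsilon$, in the coordinates $z$,
\begin{equation}\label{lift}
(\delta_t^{-1}\circ\Psi\circ\delta_t)([w],\zeta w)=([W],\zeta W),\qquad W=G(t\zeta,\Psi(w)).
\end{equation}
The right hand side is smooth in $(t,\zeta,w)$ also where $t\zeta=0$, and there $W=w$.

Take $t=1$. Then \eqref{lift} extends $\Psi$ to a smooth bijection $\wt I\to\wt M$, equal to the identity on the exceptional divisor. In a standard chart $(v,\xi)$ of the blow up, with $v$ affine coordinates on $\bC P^{n-1}$ and $\xi$ the fiber coordinate, it reads
$$(v,\xi)\longmapsto\big(v+O(|\xi|),\ \xi+O(|\xi|^2)\big).$$
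Its differential is invertible along the divisor, so $\Psi$ is a diffeomorphism.

Now take $0\le t\le\varepsilon$. Then \eqref{lift} is a smooth family of local diffeomorphisms $\wt I\to\wt\bC^n$, starting from the inclusion, and it pulls $J_o$ back to $J_t$. So the family $J_t$ is smooth down to $t=0$. Finally, for $t>0$ the map $\Psi\circ\delta_t$ pulls $\tau$ and $d^c\tau$ back to $t^2\kappa^2$ and $t^2d^c\kappa^2$. This gives $d^c_{J_t}\kappa^2=d^c\kappa^2$.
\end{proof}

\section{Normal forms}

\subsection{Structures of Lempert type and normalizing maps}
The following notions are those of \cite[Definitions 4.1 and 4.3]{PS}.

\begin{definition}
A complex structure $J'$ on the smooth manifold $\wt B^n$ is {\it of Lempert type\/} if it has the same complex tangent spaces as $J_o$ on each sphere $\{|z|=c\}$, $0<c<1$, and agrees with $J_o$ on the tangent spaces of the radial discs.\footnote{The remaining condition in \cite{PS}, that $J'$ project to a smooth tensor field on $B^n_*$, holds automatically.} Two such structures are {\it L-isotopic\/} if they are joined by a smooth family of structures of Lempert type.

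A bounded manifold of circular type $(B^n,J',\tau_o)$ is {\it in normal form\/} if its blow up at $0$ is $(\wt B^n,J')\to B^n$, with $J'$ of Lempert type and L-isotopic to $J_o$. Its charts at $0$ need not be smoothly compatible with the standard ones.

A {\it normalizing map\/} for $(M,J,\tau)$ is a biholomorphism $\Phi:(\wt M,J)\to(\wt B^n,J')$ onto the blow up of a manifold in normal form, which maps the exceptional divisor onto the exceptional divisor and satisfies $\tau_o\circ\Phi=\tau$.
\end{definition}

The first of these notions reduces to one equation.

\begin{lem}\label{lempert}
A complex structure $J'$ on $\wt B^n$ is of Lempert type if and only if $d^c_{J'}\tau_o=d^c\tau_o$ on $B^n_*$.
\end{lem}

\begin{proof}
Let $u_o,\theta_o,\cZ_o,\cH_o$ be the objects of \S 2.2 for the standard ball. If $J'$ is of Lempert type, the two forms vanish on $\cH_o$ and agree on $\cZ_o$, so they are equal.

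Conversely, assume that they are equal, so that $d^c_{J'}u_o=\theta_o$. The $J'$-complex tangent spaces of the spheres are then $\ker du_o\cap\ker\theta_o=\cH_o$. The form $d\theta_o=dd^c_{J'}u_o$ has type $(1,1)$ for $J'$, so its kernel $\cZ_o$ is $J'$-invariant. The isomorphism $du_o+i\theta_o:\cZ_o\to\bC$ is complex linear for both $J'$ and $J_o$. So $J'=J_o$ along the punctured radial discs and, by continuity, at their centers.
\end{proof}

\subsection{Existence, uniqueness and boundary regularity}

\begin{theo}[Patrizio--Spiro]\label{main}
Let $(M,J,\tau)$ be a bounded manifold of circular type.
\begin{itemize}
\item[i)] There exists a normalizing map $\Phi:\wt M\to\wt B^n$.
\item[ii)] Two normalizing maps $\Phi,\Phi'$ coincide if and only if $\Phi'\circ\Phi^{-1}$ fixes each point of the exceptional divisor and its differential is the identity on the tangent space of the Monge-Amp\`ere leaf (the radial disc) at each such point.
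\item[iii)] If $(M,J,\tau)$ is a domain of circular type, every normalizing map extends smoothly to the boundary, as a diffeomorphism of manifolds with boundary.
\end{itemize}
\end{theo}

The proof needs one more flow.

\begin{lem}\label{moser}
Let $\kappa$ be a Minkowski function with $dd^c\kappa^2>0$ on $\bC^n_*$, and put $q_t=(1-t)\tau_o+t\kappa^2$. There is a smooth family of diffeomorphisms $\phi_t$ of $\wt\bC^n$, $t\in[0,1]$, such that
$$\phi_0=\Id,\qquad q_t\circ\phi_t=\tau_o,\qquad \phi_t^*d^cq_t=d^c\tau_o\ \text{ on }\bC^n_* .$$
\end{lem}

\begin{proof}
On $\bC^n_*$, let $\lambda_t=d^cq_t$ and $\dot\lambda=\lambda_1-\lambda_0$. The form $d\lambda_t$ is positive, so the equation
$$\imath_{X_t}d\lambda_t=-\dot\lambda$$
defines a vector field $X_t$. Pulling back by $\delta_\zeta$ multiplies every $\lambda_t$ by $|\zeta|^2$, hence $X_t(\zeta z)=\zeta X_t(z)$. In particular $|X_t(z)|\le C|z|$. Thus the flow $\phi_t$ of $X_t$ exists on $\bC^n_*$ for all $t\in[0,1]$ and commutes with the dilations. It extends smoothly to $\wt\bC^n$ by $([w],\zeta w)\mapsto([\phi_t(w)],\zeta\phi_t(w))$, and so does its inverse.

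From $\lambda_t(Z_o)=0$ and $\cL_{Z_o}\lambda_t=2\lambda_t$ we get $\imath_{Z_o}d\lambda_t=2\lambda_t$. Therefore
$$2\lambda_t(X_t)=d\lambda_t(Z_o,X_t)=\dot\lambda(Z_o)=0,$$
and
$$\frac{d}{dt}\,\phi_t^*\lambda_t=\phi_t^*\big(\dot\lambda+\imath_{X_t}d\lambda_t+d(\lambda_t(X_t))\big)=0 .$$
So $\phi_t^*\lambda_t=\lambda_0$. Since $\phi_t$ preserves $T_o$ and $\lambda_t(T_o)=2q_t$, it follows that $q_t\circ\phi_t=\tau_o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
i) Take $\Psi$ and $J_t$ from Proposition \ref{circular}, and $\phi_t$ from Lemma \ref{moser}. Then $\phi_1$ maps $\wt B^n$ onto $\wt I$. We set
$$\Phi=(\Psi\circ\phi_1)^{-1}:\wt M\longrightarrow\wt B^n,\qquad J'=\Phi_*J=\phi_1^*J_1 .$$
The map $\Phi$ is a $(J,J')$-biholomorphism with $\tau_o\circ\Phi=\tau$. It matches the exceptional divisors, which are the zero sets of $\tau$ and $\tau_o$.

On $\wt B^n$, the family $\phi_t^*J_o$ joins $J_o$ to $\phi_1^*J_o$, and the family $\phi_1^*J_t$ joins $\phi_1^*J_o$ to $J'$. All these structures are of Lempert type by Lemma \ref{lempert}, because
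$$d^c_{\phi_t^*J_o}\tau_o=\phi_t^*d^cq_t=d^c\tau_o,\qquad
d^c_{\phi_1^*J_t}\tau_o=\phi_1^*d^c_{J_t}\kappa^2=\phi_1^*d^c\kappa^2=d^c\tau_o .$$
Reparameterize the two families so that they are constant near their endpoints. Their concatenation is then an L-isotopy from $J_o$ to $J'$.

Finally, $\Phi$ descends to a homeomorphism $M\to B^n$, which we use to transport the complex atlas of $M$ to $B^n$. The resulting triple $(B^n,J',\tau_o)$ is isomorphic to $(M,J,\tau)$, hence of circular type, and its blow up at $0$ is $(\wt B^n,J')$. So it is in normal form and $\Phi$ is a normalizing map.

\smallskip
ii) Any normalizing map $\Phi$ satisfies $\Phi^*u_o=u$ and, by Lemma \ref{lempert}, $\Phi^*\theta_o=\theta$. By \eqref{ZT}, it sends $Z$ and $T$ to $Z_o$ and $T_o$. Hence
\begin{equation}\label{equi}
\Phi\circ m_\zeta=\delta_\zeta\circ\Phi,\qquad 0<|\zeta|\le1 .
\end{equation}
So $H=\Phi'\circ\Phi^{-1}$ commutes with these dilations and, by continuity at $\zeta=0$,
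$$H([w],\zeta w)=([H(w)],\zeta H(w)),\qquad w\in B^n_*,\quad|\zeta|\le1 .$$
If $H$ satisfies the conditions in ii), differentiating the second component at $\zeta=0$ gives $H(w)=w$. Thus $\Phi'=\Phi$. The converse is obvious.

\smallskip
iii) By properness, $\tau=1$ on $\partial M$. Condition b) holds on $\partial M$ by hypothesis, and c) holds there by continuity. So the pointwise argument after \eqref{ddc} applies on $\overline M\setminus\{x_o\}$, and $Z$ is smooth up to $\partial M$. It points outwards there, since $du(Z)=1$. Its flow at time $-\log2$ therefore extends $m_{1/2}$ to a diffeomorphism of $\overline M\setminus\{x_o\}$ onto $\{0<\rho\le1/2\}$. By \eqref{equi},
$$\Phi=\delta_2\circ\Phi\circ m_{1/2}\qquad\text{on }M_* ,$$
and the right hand side is a diffeomorphism of $\overline M\setminus\{x_o\}$ onto $\overline{B^n}\setminus\{0\}$. This is the required extension.
\end{proof}

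\end{document}
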